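\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{{\mathbb R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[One Lyapunov function for the heat equation]{One Lyapunov function for rapid and finite time stabilization of the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xiang \cite{Xiang} stabilized the internally controlled heat equation in finite time, in any dimension, by switching between infinitely many truncated feedback laws. We give a short proof of that theorem, and of the accompanying $Ce^{C\sqrt\lambda}$ and $e^{C/T}$ estimates, without switching or truncation. Every feedback law is a scalar gain times one fixed operator, the Poisson semigroup at a fixed time, and one weak norm is a Lyapunov function for all gains. Lebeau--Robbiano's spectral inequality \cite{LR} then reduces the three results to one scalar differential inequality. The finite time stabilizing law obtained in this way is stationary and continuous.
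\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\Omega\subset\R^d$ is a bounded connected open set with smooth boundary, and $\omega$ is a nonempty open subset of $\Omega$. We study the heat equation with a control $f$ acting on $\omega$,
\begin{equation}\label{heat}
y_t=\Delta y+1_\omega f\ \text{ in }\Omega,\qquad y=0\ \text{ on }\partial\Omega.
\end{equation}

\subsection{Stabilization problems}
Null controllability of \eqref{heat} goes back to Fattorini--Russell \cite{FR} in one dimension, and to Lebeau--Robbiano \cite{LR} and Fursikov--Imanuvilov \cite{FI} in general. Finite time stabilization asks for more: the control has to be a function of the present state and time, and the origin has to be stable. Coron--Nguyen \cite{CN} achieved this in one dimension by backstepping. Xiang \cite{Xiang}, building on a Lyapunov function of Coron--Tr\'elat \cite{CT}, achieved it in every dimension by means of the spectral inequality.

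The two proofs share a scheme. For each rate $\lambda$ one builds a linear feedback law, whose decay estimate carries a factor $Ce^{C\sqrt\lambda}$. One then cuts $[0,T)$ into infinitely many intervals and uses a larger rate on each. The factor is lost again at every switch, so the intervals and the rates must be balanced in an infinite product. Finally the laws are truncated to restore stability, and one has to show that the truncation is inactive during the period in which the state is brought to zero. Time iteration is also the standard route from a spectral inequality to null controllability \cite{Miller, Marbach}, and it is how Xiang--Xiao--Zhang \cite{XXZ} pass from rapid stabilization to observability in their recent linear quadratic approach.

Feedback laws that do not depend on time are known in other settings. Polyakov--Coron--Rosier \cite{PCR} use backstepping with state-dependent switching for a boundary control. The nonlinear laws of Labbadi--Roman--Chitour \cite{LRC} either act on the whole state or bring only its actuated part to rest.

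\subsection{The main results}
We avoid the iteration by using a Lyapunov function that does not depend on the rate. Let $a\geq2$ be the constant of the spectral inequality (Proposition \ref{prop-spec}), and put
\begin{equation}\label{def-S}
S:=e^{-3a\sqrt{-\Delta}},\qquad M:=12a,
\end{equation}
where $\Delta$ is the Dirichlet Laplacian. All our controls have the form $f=-g\,S^2y$ with a scalar gain $g\geq0$. We show that $r:=\|Sy\|_{L^2(\Omega)}$ never increases, and that
\[
\dot r\leq-\Big(\frac{\log g}{M}\Big)^2r\qquad\text{whenever } g\geq e^M .
\]
The gain may therefore vary at no cost. A constant gain gives rapid stabilization, the gain $e^{M^2/(T-t)}$ gives null controllability, and a multiple of $r^{-1/4}$ gives finite time stabilization. In the last case $r$ vanishes in finite time because $1/(r\log^2r)$ is integrable at $0$.

A feedback law $U:\R\times L^2(\Omega)\to L^2(\Omega)$ is \emph{proper} if the closed-loop system, that is \eqref{heat} with $f=U(t;y)$, has exactly one forward solution for each initial time $s$ and initial state $y_0$ (Definition \ref{def-proper}). The value of this solution at time $t$ is written $\Phi(t,s;y_0)$. The law is \emph{stationary} if it does not depend on $t$, in which case it is $T$-periodic for every $T$. We write $\|\cdot\|$ and $\|\cdot\|_\omega$ for the norms of $L^2(\Omega)$ and $L^2(\omega)$.

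The next three theorems are proved in Sections \ref{sec-rap}, \ref{sec-null} and \ref{sec-finite}.

\begin{theorem}[Quantitative rapid stabilization]\label{thm-rap}
For $\lambda>0$ let $\mathcal G_\lambda:=-e^{M\sqrt{1+\lambda}}S^2$. The flow of this stationary linear feedback law satisfies, for all $y_0\in L^2(\Omega)$ and $t\geq s$,
\[
\|\Phi(t,s;y_0)\|+\|\mathcal G_\lambda\Phi(t,s;y_0)\|\leq 3e^M e^{M\sqrt\lambda}e^{-\lambda(t-s)}\|y_0\|.
\]
\end{theorem}

\begin{theorem}[Null controllability with optimal cost]\label{thm-null}
Let $T\in(0,1)$ and $y_0\in L^2(\Omega)$. The control $f(t)=-e^{M^2/(T-t)}S^2y(t)$ steers \eqref{heat} from $y(0)=y_0$ to $y(T)=0$, and
\[
\|f\|_{L^\infty(0,T;L^2(\Omega))}\leq e^{M^2/T}\|y_0\|.
\]
\end{theorem}

\begin{theorem}[Semi-global finite time stabilization]\label{thm-finite}
Let $\Lambda\geq1$, $T>0$ and $\gamma:=\Lambda^{1/4}e^{M+4M^2/T}$. The stationary feedback law
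\begin{equation}\label{def-U}
U(y):=-\gamma\,\frac{S^2y}{\|Sy\|^{1/4}}\quad(y\neq0),\qquad U(0):=0,
\end{equation}
is continuous and proper, and $\|U(y)\|\leq\gamma^2\|y\|+\|y\|^{1/2}$ for all $y\in L^2(\Omega)$. Moreover:
\begin{itemize}
\item[(i)] (Stabilization in time $T$) If $\|y_0\|\leq\Lambda$, then $\Phi(t,s;y_0)=0$ for all $s\in\R$ and $t\geq s+T$.
\item[(ii)] (Uniform stability) Given $\delta>0$, let $\eta:=\min\{1,(\delta/(1+\gamma T))^{4/3}\}$. If $\|y_0\|\leq\eta$, then $\|\Phi(t,s;y_0)\|\leq\delta$ for all $s\in\R$ and $t\geq s$.
\end{itemize}
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1--1.3 of \cite{Xiang}. As in that paper, the only nonelementary input is the spectral inequality, and every constant is an explicit function of the constant in that inequality. Theorem \ref{thm-finite} gives somewhat more than \cite{Xiang}, where the law is periodic and the state vanishes after time $2T$. A global version is given in Corollary \ref{cor-global}. The operator $S^2$ has infinite rank, which the statements of \cite{Xiang} allow; see also Remark \ref{rmk-rank}.
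\end{remark}

\begin{remark}
Several ingredients have precedents. Using the spectral inequality inside a Lyapunov function that favours low frequencies is the idea of \cite{Xiang}, the closest earlier work. Our law is a damping feedback in the sense of Jurdjevic--Quinn \cite{JQ}, taken in a weak norm. Weights like that of $S$ occur in the observability estimates of Fern\'andez-Cara--Zuazua \cite{FZ}. Hern\'andez-Santamar\'ia--Peralta \cite{HP} use Fourier weights whose logarithmic slope is tied to the spectral constant, with one weight for each frequency scale. Lemma \ref{lem-key} is a relative of the interpolation inequalities in \cite{LR, PWX}. Gains that blow up at the final time \cite{SWHK}, fractional powers of a Lyapunov function \cite{BB}, and pairs of powers for global results \cite{Polyakov} are standard in finite dimension. What is new, to our knowledge, is that a single weight serves all gains, so that the iteration disappears.
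\end{remark}

\noindent\textbf{Notation.} The scalar product of $L^2(\Omega)$ is $(\cdot,\cdot)$. We fix an orthonormal basis $(e_i)$ of Dirichlet eigenfunctions, $-\Delta e_i=\tau_ie_i$, and let $P_\mu$ be the orthogonal projection onto the span of those $e_i$ with $\sqrt{\tau_i}\leq\mu$. Since $Se_i=e^{-3a\sqrt{\tau_i}}e_i$, the operator $S$ is a self-adjoint injective contraction that commutes with $P_\mu$ and $e^{t\Delta}$.

\section{Rapid stabilization}\label{sec-rap}

\subsection{Well-posedness results}
We recall some textbook facts \cite{Coron, Pazy}. Let $y_0\in L^2(\Omega)$ and $h\in L^2(t_1,t_2;L^2(\Omega))$. The Dirichlet problem $y_t=\Delta y+h$, $y(t_1)=y_0$, has a unique solution in $C^0([t_1,t_2];L^2(\Omega))\cap L^2(t_1,t_2;H^1_0(\Omega))$, in the weak or, equivalently, the transposition sense. It is given by Duhamel's formula
\begin{equation}\label{duhamel}
y(t)=e^{(t-t_1)\Delta}y_0+\int_{t_1}^te^{(t-\sigma)\Delta}h(\sigma)\,d\sigma .
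\end{equation}
The function $\|y\|^2$ is absolutely continuous, and almost everywhere
\begin{equation}\label{energy}
\tfrac12\tfrac{d}{dt}\|y\|^2=-\|\nabla y\|^2+(h,y).
\end{equation}
If $h=F(y)$ with $F$ locally Lipschitz on an open subset of $L^2(\Omega)$, the contraction principle applied to \eqref{duhamel} gives a unique maximal solution with values in that subset. If $h=B(t)y$, with $B$ a norm continuous family of bounded operators, there is a unique solution on the whole interval where $B$ is defined.

\subsection{Spectral estimates}
The following result is due to Lebeau--Robbiano \cite{LR}; see \cite{LZ, LRL} for this formulation.

\begin{proposition}[Spectral inequality]\label{prop-spec}
There is a constant $a\geq2$, depending only on $\Omega$ and $\omega$, such that
\begin{equation}\label{spec}
\|p\|\leq e^{a\mu}\|p\|_\omega\qquad\text{for all }\mu\geq1\text{ and }p\in P_\mu L^2(\Omega).
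\end{equation}
\end{proposition}
The usual constant $Ce^{C\mu}$ has been written as $e^{a\mu}$, which is possible because $\mu\geq1$. The weight in \eqref{def-S} decays faster than the constant in \eqref{spec} grows. This lets us drop the restriction to low frequencies.

\begin{lemma}\label{lem-key}
For all $\mu\geq1$ and $v\in H^1_0(\Omega)$,
\[
\mu^2\|v\|^2\leq\|\nabla v\|^2+e^{M\mu}\|Sv\|_\omega^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\|v\|=1$ and $\|\nabla v\|\leq\mu$. Write $v=\sum v_ie_i$. As $x\mapsto e^{-6a\sqrt x}$ is convex on $[0,\infty)$, Jensen's inequality gives
\[
\|Sv\|^2=\sum v_i^2e^{-6a\sqrt{\tau_i}}\geq e^{-6a\|\nabla v\|}\geq e^{-6a\mu}.
\]
Split $Sv=p+q$ with $p=P_{2\mu}Sv$, so that $\|q\|\leq e^{-6a\mu}$. By \eqref{spec},
\[
\|Sv\|_\omega\geq e^{-2a\mu}\|p\|-\|q\|\geq e^{-2a\mu}\|Sv\|-2\|q\|\geq e^{-6a\mu}(e^{a\mu}-2).
\]
Since $e^{a\mu}-2\geq2\mu-1\geq\mu$ and $M=12a$, we get $e^{M\mu}\|Sv\|_\omega^2\geq\mu^2$.
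\end{proof}

\subsection{The Lyapunov function and rapid stabilization}
\begin{lemma}\label{lem-lyap}
Let $y$ solve \eqref{heat} on $[t_1,t_2]$ with a control $f\in L^2(t_1,t_2;L^2(\Omega))$ of the form $f(t)=-g(t)S^2y(t)$, where $g(t)\geq0$. Put $r(t):=\|Sy(t)\|$. Then $\|f\|\leq gr$, and $r^2$ is absolutely continuous and nonincreasing. If moreover $g(t)=e^{M\mu(t)}$ with $\mu(t)\geq1$, then almost everywhere
\begin{equation}\label{ode}
\tfrac{d}{dt}r^2\leq-2\mu^2r^2 .
\end{equation}
\end{lemma}

\begin{proof}
The bound on $f$ holds because $S$ is a contraction. By \eqref{duhamel}, $v:=Sy$ solves $v_t=\Delta v+S1_\omega f$, and $f=-gSv$. Since $S$ is self-adjoint, \eqref{energy} reads
\[
\tfrac12\tfrac{d}{dt}\|v\|^2=-\|\nabla v\|^2-g\|Sv\|_\omega^2\leq0 .
\]
Lemma \ref{lem-key} now gives \eqref{ode}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rap}]
Take $s=0$, $\mu=\sqrt{1+\lambda}$ and $g=e^{M\mu}$. By \eqref{ode}, $r(t)\leq e^{-\mu^2t}\|y_0\|$. Both $\|f\|$ and $\|P_\mu y\|\leq e^{3a\mu}r$ are therefore at most $ge^{-\mu^2t}\|y_0\|$. On the range of $I-P_\mu$ the heat semigroup has norm at most $e^{-\mu^2t}$, so \eqref{duhamel} gives
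\[
\|(I-P_\mu)y(t)\|\leq(1+gt)e^{-\mu^2t}\|y_0\| .
\]
Adding the three bounds,
\[
\|y(t)\|+\|f(t)\|\leq g(3+t)e^{-t}e^{-\lambda t}\|y_0\|\leq3e^{M}e^{M\sqrt\lambda}e^{-\lambda t}\|y_0\|.\qedhere
\]
\end{proof}

\begin{remark}\label{rmk-rank}
If only the estimate of Theorem \ref{thm-rap} is wanted, one can skip both lemmas and use the finite rank law of \cite{Xiang}, $f=-gP_\mu y$, with the same $\mu$ and $g$ as above. For $p=P_\mu y$, \eqref{energy} and \eqref{spec} give $\frac12\frac{d}{dt}\|p\|^2\leq-g\|p\|_\omega^2\leq-\mu^2\|p\|^2$. Hence $\|f\|$ and $\|P_\mu y\|$ are again at most $ge^{-\mu^2t}\|y_0\|$, and the proof ends in the same way. The operator $S$ is needed once the gain varies.
\end{remark}

\section{Null controllability with optimal cost}\label{sec-null}
We let the gain grow at exactly the rate at which it makes $r$ decay.

\begin{proof}[Proof of Theorem \ref{thm-null}]
Put $\mu(t)=M/(T-t)\geq1$ and $g=e^{M\mu}$, so that $\dot g=\mu^2g$. The closed-loop system is linear and has a unique solution on $[0,T)$. By \eqref{ode}, $g^2r^2$ is nonincreasing, whence
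\[
\|f(t)\|\leq g(t)r(t)\leq g(0)r(0)\leq e^{M^2/T}\|y_0\|,\qquad 0\leq t<T .
\]
As $f$ is bounded, \eqref{duhamel} extends $y$ to a solution on $[0,T]$. As $g(t)\to\infty$ when $t\to T$, we have $r(T)=0$. Finally $S$ is injective, so $y(T)=0$.
\end{proof}

\section{Finite time stabilization}\label{sec-finite}

\subsection{Proper feedback laws}
We use the same notion of solution as \cite{Xiang}.

\begin{defi}\label{def-proper}
A solution on $[t_1,t_2]$ of the closed-loop system of a feedback law $U$ is a function $y$ such that $f:=U(\cdot\,;y(\cdot))$ lies in $L^2(t_1,t_2;L^2(\Omega))$ and $y$ solves \eqref{heat} with this control. The law is proper if, for all $t_1<t_2$ and $y_0\in L^2(\Omega)$, exactly one such solution satisfies $y(t_1)=y_0$.
\end{defi}

\subsection{Stabilization by a stationary law}
\begin{proof}[Proof of Theorem \ref{thm-finite}]
The law is stationary, so we take the initial time to be $0$. We have
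\begin{equation}\label{bound-U}
\|U(y)\|\leq\gamma\|Sy\|^{3/4}\leq\gamma\|y\|^{3/4}\leq\gamma^2\|y\|+\|y\|^{1/2},
\end{equation}
the last step by the inequality of arithmetic and geometric means. Thus $U$ is continuous at $0$. It is locally Lipschitz on $L^2(\Omega)\setminus\{0\}$ because $S$ is injective. Lemma \ref{lem-lyap} applies to every closed-loop solution, with $g=\gamma r^{-1/4}$ where $r>0$ and $g=0$ elsewhere. So $r$ is nonincreasing, a solution that reaches $0$ stays there, and
\begin{equation}\label{bound-f}
\|U(y(t))\|\leq\gamma\|y_0\|^{3/4}.
\end{equation}

\textit{Step 1: the law is proper.} If $y_0=0$, the only solution is $0$. Otherwise let $y$ be the maximal solution with values in $L^2(\Omega)\setminus\{0\}$, defined on $[0,t_*)$. If $t_*<\infty$, then \eqref{duhamel} and \eqref{bound-f} show that $y(t)$ has a limit as $t\to t_*$. By maximality this limit is $0$, and extending $y$ by $0$ gives a global solution. Any other solution agrees with $y$ until it first vanishes, and from then on both are $0$.

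\textit{Step 2: property (i).} Suppose that $r(0)\leq\Lambda$, which holds if $\|y_0\|\leq\Lambda$, and that $y(T)\neq0$. Then $0<r(T)\leq r\leq\Lambda$ on $[0,T]$. Define the absolutely continuous function $\mu$ on $[0,T]$ by $e^{M\mu}=\gamma r^{-1/4}$. The choice of $\gamma$ gives $\mu\geq1+4M/T$, and \eqref{ode} gives
\[
\dot\mu=-\frac{\dot r}{4Mr}\geq\frac{\mu^2}{4M}.
\]
Hence $1/\mu(T)\leq1/\mu(0)-T/(4M)<0$, a contradiction. So $y(t)=0$ for $t\geq T$.

\textit{Step 3: property (ii).} Let $\|y_0\|\leq\eta\leq1$. By (i) the control vanishes after time $T$. Therefore \eqref{duhamel} and \eqref{bound-f} give, for all $t\geq0$,
\[
\|y(t)\|\leq\eta+\gamma T\eta^{3/4}\leq(1+\gamma T)\eta^{3/4}\leq\delta.\qedhere
\]
\end{proof}

This completes the proof of the three theorems. If superlinear growth of the feedback law is allowed, the restriction $\|y_0\|\leq\Lambda$ can be removed as well.

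\begin{cor}[Global finite time stabilization]\label{cor-global}
Let $T>0$ and $\gamma:=e^{M+4M^2/T}$. The stationary law
\[
\widetilde U(y):=-\gamma\max\big\{\|Sy\|^{-1/4},\|Sy\|^{1/4}\big\}S^2y\quad(y\neq0),\qquad\widetilde U(0):=0,
\]
is continuous and proper. Its flow satisfies property (ii) of Theorem \ref{thm-finite}, and $\Phi(s+2T,s;y_0)=0$ for all $s\in\R$ and all $y_0\in L^2(\Omega)$.
\end{cor}

\begin{proof}
On the set $\{\|Sy\|\leq1\}$ the law coincides with \eqref{def-U} for $\Lambda=1$, and it is locally Lipschitz away from $0$. Along any solution $r$ is nonincreasing, so the control is bounded and Step 1 applies unchanged. For the same reason the set $\{\|Sy\|\leq1\}$ is invariant. By Steps 2 and 3 it only remains to show that $r(T)\leq1$, taking $s=0$.

If not, then $r>1$ on $[0,T]$, and we define $\mu$ by $e^{M\mu}=\gamma r^{1/4}$. Again $\mu\geq1+4M/T$, while \eqref{ode} now gives $\dot\mu\leq-\mu^2/(4M)$. Hence $1/\mu(T)\geq1/\mu(0)+T/(4M)$, which contradicts $\mu(T)>4M/T$.
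\end{proof}

\end{document}
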